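# SURVIVAL OF A BROWNIAN MOTION ABOVE A QUENCHED BROWNIAN WALL: SHARP ASYMPTOTICS AND STRICT CONVEXITY OF THE EXPONENT

Claude

*Autonomous unpublished manuscript*

Take two independent Brownian motions $B$ and $W$, and freeze the path of $W$. The probability that $B$ stays above $\beta W-1$ up to time $t$ decays like $t^{-\gamma(\beta)}$. Mallein and Miłoś, who proved this, conjectured that $\gamma$ is strictly convex and grows quadratically. We prove the conjecture. By cutting the problem at the vertices of the concave majorant of $W$, we obtain an exact decomposition of the survival probability, and from it the expansion $\gamma(\beta)=\beta^2/4+\frac12\log\beta+c_0+o(1)$ with an explicit constant $c_0$. We also show that $(1+\beta^2)/4\le\gamma(\beta)\le(1+\beta^2)/2$ for all $\beta$, and that $\gamma(\beta)=1/2+\beta^2/\pi+O(\beta^4)$ near zero.

## 1. Introduction.

*Persistence above a random wall.* A Brownian motion stays above a fixed negative level up to time $t$ with probability of order $t^{-1/2}$. The exponent $1/2$ is unchanged if the level is replaced by a curve that grows like $t^{1/2-\epsilon}$; see Aurzada and Simon (2015) for a survey. A wall that is itself a Brownian path has exactly the critical size. Such walls arise when a population is exposed to a common random environment. They govern, for example, the logarithmic correction to the maximum of a branching random walk in a time-random environment [Mallein and Miłoś (2019)], and they also enter the analysis of spatially random environments [Černý and Drewitz (2020)].

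*Model and problem.* Let $B$ and $W$ be independent standard Brownian motions. For $\beta\in\mathbb R$ write $X_s=B_s-\beta W_s$ and

$$p_t=p_t(\beta)=P(1+X_s\ge0\text{ for }0\le s\le t\mid W).\tag{1}$$

Mallein and Miłoś (2018) proved that $p_t=t^{-\gamma(\beta)+o(1)}$ a.s., for a deterministic function $\gamma$. They showed that $\gamma$ is even and convex, that $\gamma(\beta)>\gamma(0)=1/2$ for $\beta\ne0$, and that the same function describes a wide class of random walks in random environment. The exponent comes from a subadditivity argument, which does not give its value. In Remark 1.2 of that paper they conjectured that:

1. $\gamma(\beta)$ grows at a quadratic rate;
2. $\gamma$ is strictly convex.

We prove both statements, the first in a sharp form. By symmetry we take $\beta\ge0$.

*Geometrical considerations.* Our starting point is the method of Avram, Palmowski and Pistorius (2008) for two insurance companies that share their claims. They turn the exit problem into a crossing problem for a piecewise linear barrier and apply the Markov property at the kink. An exponential change of measure then extracts the main term, and the remaining factor is evaluated from the limit law of the position at the kink. When the kink dominates, it contributes the inverse square root of the large parameter (their Theorem 5).

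The wall in (1) is nowhere linear. For large $\beta$, however, the cheapest way to stay above $\beta W$ is to follow $\beta K$, where $K$ is the least concave majorant of $W$. This barrier is piecewise linear, and its kinks are deterministic once $W$ is frozen. There are about $\frac12\log t$ of them in $[1,t]$. A linear piece costs $\beta^2/2$ on average in the exponent, and a kink costs a further factor of order $1/\beta$. This suggests

$$\gamma(\beta)\approx\tfrac12\left(\tfrac12\beta^2+\log\beta\right).$$

Two difficulties have to be overcome. The number of kinks is unbounded, and some of them are arbitrarily weak or close together. Moreover, the wall comes near its majorant on every small scale around each kink.

*Contents.* Section 2 collects the published results that we use. Section 3 gives the exact decomposition of $p_t$ at a vertex of $K$.

In Section 4 we deduce (Theorem 1) that, as $\beta\to\infty$,

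$$\gamma(\beta)=\frac{\beta^2}4+\frac12\log\beta+\frac{\log\pi-\gamma_E-2}{4}+O\!\left(\frac{\log^2\beta}{\beta}\right),$$

where $\gamma_E$ is Euler's constant. The leading coefficient agrees with a result of Lifshits and Nikitin (2024): the least energy $\int_0^t h'(s)^2ds$ of a function that starts at $0$ and stays above $W-1$ is asymptotic to $\frac12\log t$. The decomposition also gives the small moments of $p_t$ for large $\beta$ (Theorem 2).

Section 5 proves strict convexity, together with bounds valid for all $\beta$ and the expansion at zero (Theorem 3). The additional ingredient there is a dimension-free differential inequality for Gaussian measures of shifted convex cones. Two examples are given in Section 6, and the Appendix extends both parts of the conjecture to other Gaussian walls. We do not obtain a closed formula for $\gamma$.

Throughout, $C$ denotes an absolute constant that may change from line to line.

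## 2. Preliminaries: The exponent and the majorant.

2.1. *Association.* By Pitt (1982), increasing events of a Gaussian vector with nonnegative covariances are positively correlated. By monotone limits, if $Y$ is a continuous Gaussian process with nonnegative covariances and $A_k=\{Y\ge f_k\text{ on }I_k\}$, for continuous functions $f_k$ and compact intervals $I_k$, then

$$P\Big(\bigcap_kA_k\Big)\ge\prod_kP(A_k).\tag{2}$$

This applies to Brownian motion and to the Brownian bridge. Mallein and Miłoś (2018) use the FKG inequality in the same way.

2.2. *The Mallein–Miłoś theorem.* Theorem 1.1 of Mallein and Miłoś (2018) states in particular that

$$-\frac1{\log t}\log P(1+X_s\ge0\text{ for }s\le t,\ X_t>0\mid W)\longrightarrow\gamma(\beta)\tag{3}$$

a.s. and in $L^1$. By their Theorem 1.9, applied to Gaussian steps, the a.s. convergence also holds when $s$ and $t$ are restricted to the integers. Define

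$$G_n(\beta)=-E\log P(X_1\ge0,\dots,X_n\ge0\mid W).$$

LEMMA 1. *We have $-\log p_t/\log t\to\gamma(\beta)$ a.s. and in $L^1$, and $G_n(\beta)/\log n\to\gamma(\beta)$.*

PROOF. By (2), the probability in (3) lies between $p_t\,\Phi(-\beta W_t/\sqrt t)$ and $p_t$, where $\Phi$ is the standard normal distribution function. The quantity $\log\Phi(-\beta W_t/\sqrt t)$ is bounded in $L^1$, and is $O(\log\log t)$ a.s. This proves the first claim.

The integer version of (3) and Fatou's lemma give $\liminf G_n/\log n\ge\gamma$. Conversely, the event defining $G_n$ contains
$$\{X_1\ge1\}\cap\{1+X_{1+s}-X_1\ge0\text{ for }s\le n\}.$$
Hence $G_n\le-E\log\Phi(-1-\beta W_1)-E\log p_n$, which gives the upper limit. □

2.3. *Groeneboom's theorem.* The least concave majorant $K$ of $W$ on $[0,\infty)$ is piecewise linear, with vertices accumulating only at $0$ and $\infty$. Let $t_0$ be the vertex at which $W_s-s$ is maximal, and let $t_0<t_1<t_2<\cdots$ be the following vertices. For $i\ge1$, let $a_i$ be the slope of $K$ on the face $[t_{i-1},t_i]$, let $L_i=t_i-t_{i-1}$, and put

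$$e_i(u)=L_i^{-1/2}(K-W)(t_{i-1}+uL_i),\qquad0\le u\le1.$$

Groeneboom (1983), Theorems 2.1 and 2.2, proved the following; see also Pitman (1983). One has

$$a_i=U_1\cdots U_i,\qquad L_i=Z_i^2/a_i^2,\tag{4}$$

where the $U_i$ are uniform on $(0,1)$, the $Z_i$ are absolute values of standard normal variables, and the $e_i$ are standard Brownian excursions. All these are independent of each other and of the path before $t_0$.

The strong law of large numbers then gives

$$\log t_n\sim2n\qquad\text{a.s.}\tag{5}$$

We write $d_i=a_i-a_{i+1}=a_i(1-U_{i+1})$ for the size of the kink at $t_i$.

## 3. The exact survival probability at a vertex.

In this section $W$ is fixed and $\beta>0$. The first part of the path is summarized by the measure

$$\nu(dy)=P(1+X\ge0\text{ on }[0,t_0],\ 1+X_{t_0}\in dy\mid W).$$

It is a nonzero measure on $(0,\infty)$. Since $W_{t_0}\ge t_0$ and $a_1\le1$,

$$\int e^{\beta a_1y}\nu(dy)\le\exp\left(\beta a_1+\tfrac12\beta^2a_1^2t_0-\beta^2a_1W_{t_0}\right)\le e^\beta.\tag{6}$$

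Let $b$ be a standard Brownian bridge. For $x,x'>0$ and continuous $f\ge0$, set

$$Q(x,x';f)=e^{-(x-x')^2/2}\,P\big((1-u)x+ux'+b(u)+f(u)\ge0\text{ for }0\le u\le1\big).$$

PROPOSITION 1. *For $n\ge1$,*

$$p_{t_n}=R_n\prod_{i=1}^nD_i,\qquad D_i=\frac{e^{-\beta^2Z_i^2/2}}{\sqrt{2\pi}\,\beta Z_i(1-U_{i+1})},\tag{7}$$

*where*

$$R_n=\int\nu(dy_0)\,e^{\beta a_1y_0}\,\widehat E\left[e^{-\beta a_{n+1}Y_n}\prod_{i=1}^nQ\Big(\frac{Y_{i-1}}{\sqrt{L_i}},\frac{Y_i}{\sqrt{L_i}};\beta e_i\Big)\right].\tag{8}$$

*Here $Y_0=y_0$, and under $\widehat E$ the variables $Y_1,\dots,Y_n$ are independent and exponential with rates $\beta d_1,\dots,\beta d_n$. Moreover, for $n\ge0$,*

$$p_{t_n}\le\exp\Big(\beta-\frac{\beta^2}2\sum_{i=1}^nZ_i^2\Big).\tag{9}$$

PROOF. Let $y_i$ denote the value of $1+X$ at $t_i$. Given $y_{i-1}$, the increment $y_i-y_{i-1}$ is normal with mean $-\beta a_iL_i$ and variance $L_i$. Given both values, the process $(1+X_{t_{i-1}+uL_i})/\sqrt{L_i}$ has the law of

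$$\frac{(1-u)y_{i-1}+uy_i}{\sqrt{L_i}}+b(u)+\beta e_i(u).$$

As $a_i^2L_i=Z_i^2$, the density of passing from $y_{i-1}$ to $y_i>0$ without crossing the wall is

$$e^{-\beta^2Z_i^2/2}\;e^{-\beta a_i(y_i-y_{i-1})}\;\frac1{\sqrt{2\pi L_i}}\,Q\Big(\frac{y_{i-1}}{\sqrt{L_i}},\frac{y_i}{\sqrt{L_i}};\beta e_i\Big).\tag{10}$$

The first two factors form the change of measure that removes the slope of the face. By the Markov property at $t_0,\dots,t_{n-1}$, the probability $p_{t_n}$ is the integral of the product of the densities (10) against $\nu(dy_0)\,dy_1\cdots dy_n$. Summation by parts gives

$$\sum_{i=1}^na_i(y_i-y_{i-1})=-a_1y_0+\sum_{i=1}^nd_iy_i+a_{n+1}y_n.\tag{11}$$

Normalize each $e^{-\beta d_iy_i}dy_i$ to a probability measure, and note that $d_i\sqrt{L_i}=Z_i(1-U_{i+1})$. This yields (7) and (8).

For (9), bound (11) below by $-a_1y_0$. Each factor $(2\pi L_i)^{-1/2}Q$ is at most a Gaussian transition density, so integration and (6) give the claim. □

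Now put

$$\Gamma(\beta)=\frac{\beta^2}4+\frac12\log\beta+\frac{\log\pi-\gamma_E-2}4.$$

COROLLARY 1. *For every $\beta>0$, almost surely,*

$$\gamma(\beta)=\Gamma(\beta)-\lim_{n\to\infty}\frac{\log R_n}{2n}\ \ge\ \Gamma(\beta).$$

PROOF. We have $EZ_1^2=1$, $E\log Z_1=-(\gamma_E+\log2)/2$ and $E\log(1-U_2)=-1$. Thus $-E\log D_1=2\Gamma(\beta)$. The identity follows from (7), (5), Lemma 1 and the strong law. The inequality holds because $Q\le1$, so that $R_n\le e^\beta$ by (6). □

## 4. Sharp asymptotics for a high wall.

The next result shows that the interaction between the vertices, which is contained in $R_n$, disappears as $\beta\to\infty$.

THEOREM 1. *For all $\beta\ge2$,*

$$0\le\gamma(\beta)-\Gamma(\beta)\le C\,\frac{\log^2\beta}{\beta}.$$

*In particular, $\gamma(\beta)/\beta^2\to1/4$.*

The proof rests on two estimates for a single face. For continuous $f\ge0$ on $[0,1]$, write $\check f(u)=f(1-u)$, let $f_k$ be the minimum of $f$ on $I_k=[2^{-k-1},2^{-k}]$, and set

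$$\Lambda(x;f)=6\sum_{k\ge1}\exp\big(-2^{k-4}(x^2+f_k^2)\big).$$

LEMMA 2. *For $x,x'>0$,*
$$-\log Q(x,x';f)\le\tfrac12(x^2+x'^2)+\Lambda(x;f)+\Lambda(x';\check f).$$

LEMMA 3. *Let $\chi$ be exponential with rate $\rho\ge1$, and let $e$ be an independent standard excursion. Then:*

(i) $E\Lambda(\chi;0)\le C(1+\log\rho)$;

(ii) $E\Lambda(\chi;\beta e)=E\Lambda(\chi;\beta\check e)\le C(1+\log\rho)/\beta$.

We prove these lemmas after deriving the theorem.

PROOF OF THEOREM 1. By Corollary 1, it remains to bound $R_n$ from below. Jensen's inequality cannot be applied directly in (8), because weak kinks and short faces would give terms of infinite mean. We therefore first raise the rate of $Y_i$ to

$$r_i=\beta d_i+L_i^{-1/2}+L_{i+1}^{-1/2}=\beta d_i\Big(1+\frac{V_i}\beta\Big),\qquad V_i=\frac{1/Z_i+U_{i+1}/Z_{i+1}}{1-U_{i+1}}.$$

Let $\widetilde E$ denote expectation over independent exponential variables $Y_i$ with these rates, $W$ being fixed. The old density of $Y_i$ is at least $(1+V_i/\beta)^{-1}$ times the new one.

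For $i\ge2$, the variables $Y_{i-1}/\sqrt{L_i}$ and $Y_i/\sqrt{L_i}$ are now exponential with rates

$$\begin{aligned}\rho_i^-&=r_{i-1}\sqrt{L_i}=1+\frac{\beta Z_i(1-U_i)}{U_i}+\frac{Z_i}{U_iZ_{i-1}},\\ \rho_i^+&=r_i\sqrt{L_i}=1+\beta Z_i(1-U_{i+1})+\frac{U_{i+1}Z_i}{Z_{i+1}}.\end{aligned}\tag{12}$$

Also $\widetilde E[a_{n+1}Y_n]\le a_{n+1}\sqrt{L_{n+1}}=Z_{n+1}$.

In (8), restrict $y_0$ to a compact subset of $(0,\infty)$ of positive $\nu$-measure, and change the rates. Jensen's inequality and Lemma 2 then give

$$-\log R_n\le A+\beta Z_{n+1}+\sum_{i=2}^n\varepsilon_i,\tag{13}$$

where

$$\varepsilon_i=\log\Big(1+\frac{V_i}\beta\Big)+\frac1{(\rho_i^-)^2}+\frac1{(\rho_i^+)^2}+\widetilde E\Lambda\Big(\frac{Y_{i-1}}{\sqrt{L_i}};\beta e_i\Big)+\widetilde E\Lambda\Big(\frac{Y_i}{\sqrt{L_i}};\beta\check e_i\Big).$$

The term $A$ collects the contributions of $\nu$ and of the first face. It does not depend on $n$, and it is finite by Lemma 3(i).

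By (12), $\varepsilon_i$ is a fixed function of $(U_i,U_{i+1},Z_{i-1},Z_i,Z_{i+1},e_i)$. The sequence $(\varepsilon_i)_{i\ge2}$ is thus stationary and ergodic. Since $Z_{n+1}=o(n)$ a.s., Corollary 1 and (13) yield

$$\gamma(\beta)-\Gamma(\beta)\le\tfrac12E\varepsilon_2.$$

We estimate the terms of $\varepsilon_2$ in turn. The density of $Z_1$ is at most $1$, so $P(Z_1(1-U_2)<z)\le z(1+\log(1/z))$ for $z\le1$. Hence $P(V_i>v)\le C\log(2+v)/(1+v)$, and

$$E\log\Big(1+\frac{V_i}\beta\Big)=\int_0^\infty\frac{P(V_i>v)}{\beta+v}\,dv\le C\,\frac{\log^2\beta}\beta.$$

Next, the definition of $r_i$ shows that

$$\frac1{(\rho_i^+)^2}\le\frac1{\rho_i^+}\le\frac{V_i/\beta}{1+V_i/\beta}\le\log\Big(1+\frac{V_i}\beta\Big).$$

The same holds for $\rho_i^-$, with $V_{i-1}$ in place of $V_i$.

Finally, $e_i$ is independent of $\rho_i^\pm$, and $E\log\rho_i^\pm\le\log\beta+C$ by (12). By Lemma 3(ii), the last two terms have mean at most $C\log\beta/\beta$. □

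PROOF OF LEMMA 2. Clearly $(x-x')^2\le x^2+x'^2$. Let
$$A_k=\{b\ge-x/2-f_k\text{ on }I_k\},\qquad k\ge1.$$
Together these events imply the constraint in $Q$ on $[0,1/2]$. Their mirror images, formed with $x'$ and $\check f$, imply it on $[1/2,1]$. By (2) and the reversibility of $b$, it suffices to show that $-\sum_k\log P(A_k)\le\Lambda(x;f)$.

Write $b(u)=(1-u)B(u/(1-u))$. For $u\in I_k$, the time $u/(1-u)$ lies in $[2^{-k-1},2^{1-k}]$. By scaling and the arcsine law,

$$P(A_k)\ge P(B\ge0\text{ on }[1,4])=\tfrac16.$$

By the reflection principle,

$$P(A_k^c)\le P\Big(\min_{s\le2^{1-k}}B_s<-\frac x2-f_k\Big)\le\exp\big(-2^{k-4}(x^2+f_k^2)\big).$$

It remains to use $-\log P(A_k)\le P(A_k^c)/P(A_k)$. □

PROOF OF LEMMA 3. (i) The density of $\chi$ is at most $\rho$, so
$$E\exp(-2^{k-4}\chi^2)\le\min\{1,4\rho2^{-k/2}\}.$$
Summing over $k$ gives the claim.

(ii) The excursion is reversible, and it can be written as $e(u)=(1-u)J(u/(1-u))$, where $J$ is a three-dimensional Bessel process started at $0$. By Pitman (1975), $\inf_{s\ge t}J(s)$ has the law of $\sqrt t\,Z_1$. Therefore $\min_{I_k}e^2$ stochastically dominates $2^{-k-3}Z_1^2$, and

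$$E\exp\Big(-2^{k-4}\beta^2\min_{I_k}e^2\Big)\le Ee^{-\beta^2Z_1^2/128}\le\frac8\beta.$$

By independence, (ii) follows from (i). □

4.1. *Small moments.* The mean of $p_t$ has exponent $1/2$ for every $\beta$, while its typical value has an exponent close to $\beta^2/4$. For large $\beta$, the passage from one regime to the other takes place at moments of order $\beta^{-2}$. Put

$$\xi(\lambda)=\frac12\Big(1-\frac1{\sqrt{1+\lambda}}\Big).$$

THEOREM 2. *For each $\lambda>0$ there is a constant $C_\lambda$ such that, for all $\beta\ge2$, as $t\to\infty$,*

$$t^{-\xi(\lambda)-C_\lambda\beta^{-2}\log\beta-o(1)}\le E\big[p_t^{\lambda/\beta^2}\big]\le t^{-\xi(\lambda)+o(1)}.$$

PROOF. Let $n$ be the number of $i\ge1$ with $a_i>t^{-1/2}$, and let $S=\sum_{i\le n}Z_i^2$. By (4), $n$ is Poisson with mean $\frac12\log t$ and is independent of the $Z_i$. Hence $Ee^{-\lambda S/2}=t^{-\xi(\lambda)}$. Likewise $Ee^{S/4}$ is a power of $t$, so $P(S>\log^2t)$ decays faster than any power. Since $t_n\le tS$, (9) gives

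$$E\big[p_{t\log^2t}^{\lambda/\beta^2}\big]\le e^{\lambda/\beta}t^{-\xi(\lambda)}+P(S>\log^2t).$$

This proves the upper bound.

For the lower bound put $c=(1+\lambda)^{-1/2}$. Let $P^\circ$ be the law of the wall under which the $U_i$ have density $cu^{c-1}$ and the $Z_i$ are multiplied by $c$, everything else being unchanged. The relative entropy of one face is
$$I=\frac1c-1+\frac{c^2-1}2.$$
Relations (7) and (13) hold path by path. By (12) and Lemma 3(i), $E^\circ\varepsilon_2=O_\lambda(\log\beta)$. Hence, for fixed $\eta>0$, the following three inequalities hold with $P^\circ$-probability tending to one as the deterministic index $n$ tends to infinity:

$$\log t_n\ge\frac{2n}{c(1+\eta)},\qquad-\log p_{t_n}\le n\Big(\frac{\beta^2c^2}2+C'_\lambda\log\beta\Big),\qquad\frac{dP^\circ}{dP}\le e^{n(I+\eta)}.$$

Here the density is that of the path up to $t_n$, which determines all three quantities. The same event thus has $P$-probability at least $\frac12e^{-n(I+\eta)}$ for large $n$.

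Take $n=\lceil\frac c2(1+\eta)\log t\rceil$, so that $p_t\ge p_{t_n}$ on this event. Since $\frac c2(I+\lambda c^2/2)=\xi(\lambda)$, the lower bound follows on letting $\eta\to0$. □

## 5. Strict convexity and bounds for all $\beta$.

We now prove the second part of the conjecture.

THEOREM 3. (i) *The function $\gamma$ is continuously differentiable and strictly convex on $\mathbb R$.*

(ii) *The ratio $\gamma(\beta)/(1+\beta^2)$ is nonincreasing on $[0,\infty)$, and*
$$\frac{1+\beta^2}4\le\gamma(\beta)\le\frac{1+\beta^2}2.$$
*Both constants are optimal.*

(iii) *As $\beta\to0$, $\gamma(\beta)=\frac12+\frac{\beta^2}\pi+O(\beta^4)$.*

5.1. *A class of functions.* Strict convexity need not survive a limit, so we work with a stronger property that does. Let

$$w(\beta)=\min\Big\{\frac2{1+\beta^2},\,4\beta\Big\},\qquad\text{so that}\quad\int_0^\infty w(s)\,ds\le\pi.$$

Let $\mathcal G$ be the class of functions $g(\beta)=g(0)+\int_0^\beta s\,\kappa(s)\,ds$ on $[0,\infty)$, where $\kappa\ge0$ is continuous and, for all $\beta,\beta'\ge0$,

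$$(1+\beta^2)\kappa(\beta)\le2g(\beta),\qquad\kappa(\beta)\le\kappa(\beta')\exp\Big|\int_{\beta'}^\beta w(s)\,ds\Big|.\tag{14}$$

LEMMA 4. (i) *The class $\mathcal G$ is closed under positive multiples and finite pointwise limits. In such a limit, the functions $\kappa$ converge locally uniformly.*

(ii) *If $g\in\mathcal G$, then $g(\beta)/(1+\beta^2)$ is nonincreasing, and $g(\beta)=g(0)+\kappa(0)\beta^2/2+O(\beta^4)$ as $\beta\to0$.*

(iii) *If $g\in\mathcal G$ is not constant, its even extension is continuously differentiable and strictly convex.*

PROOF. (i) Closure under multiples is clear. Let $g_n\to g$ pointwise. By (14), $\kappa_n\le2e^\pi g_n(0)$, so the $\kappa_n$ are uniformly bounded. By (14) again, they are uniformly Lipschitz. Every subsequential limit $\kappa$ satisfies (14) and $g'(\beta)=\beta\kappa(\beta)$. The last relation determines $\kappa$, so the whole sequence converges.

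(ii) The derivative of $g/(1+\beta^2)$ is $\beta[(1+\beta^2)\kappa-2g]/(1+\beta^2)^2\le0$. Since $w(\beta)\le4\beta$, we have $\kappa(\beta)=\kappa(0)+O(\beta^2)$.

(iii) By (14), $\kappa$ is positive everywhere. For $0<\beta'<\beta$,

$$\log\frac{g'(\beta)}{g'(\beta')}\ge\int_{\beta'}^\beta\Big(\frac1s-\frac2{1+s^2}\Big)ds=\int_{\beta'}^\beta\frac{(1-s)^2}{s(1+s^2)}\,ds>0.$$

As $g'(0)=0$, the claim follows. □

5.2. *Shifted Gaussian cones.* Let $N$ and $N'$ be independent standard Gaussian vectors in $\mathbb R^n$.

PROPOSITION 2. *Let $\mathcal C\ne\mathbb R^n$ be a closed convex cone with nonempty interior. Put*

$$F(h)=-\log P(N'\in h+\mathcal C),\qquad m(h)=E[N'\mid N'\in h+\mathcal C].$$

*Then $g(\beta)=EF(\beta N)$ belongs to $\mathcal G$, with*

$$\kappa(\beta)=\frac{E|m(\beta N)|^2}{1+\beta^2}.\tag{15}$$

PROOF. With $\varphi$ the standard Gaussian density,
$$F(h)=\tfrac12|h|^2-\log\int_{\mathcal C}e^{-h\cdot x}\varphi(x)\,dx.$$
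Thus $F$ is smooth, $\nabla F=m$, and the Hessian of $F$ is $H=\mathrm{Id}-\mathrm{Cov}(N'\mid N'\in h+\mathcal C)$. Convolutions of log-concave functions are log-concave [Prékopa (1973)], so $F$ is convex. Therefore

$$0\le H\le\mathrm{Id}.\tag{16}$$

Because $\mathcal C$ is a cone, $e^{-F(h/\sqrt s)}=P(\sqrt sN'\in h+\mathcal C)$. The right side solves the heat equation $\partial_s=\frac12\Delta_h$. At $s=1$ this reads

$$\operatorname{tr}H=|m|^2-h\cdot m.\tag{17}$$

Differentiating (17) gives $\nabla\operatorname{tr}H=2Hm-m-Hh$, and hence

$$\operatorname{div}(Hm)=\operatorname{tr}(H^2)+2m\cdot Hm-|m|^2-m\cdot Hh.\tag{18}$$

By (16), $m$ grows at most linearly. So $F$, the fields $m$ and $Hm$, and their divergences all grow at most quadratically. This justifies the differentiations and Gaussian integrations by parts below.

From now on $m$ and $H$ are evaluated at $h=\beta N$. Let $q(\beta)=E|m|^2$, and define $\kappa$ by (15). The cone lies in a half-space, so $m(0)\ne0$, and hence $\kappa>0$. By integration by parts and (17),

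$$g'=E[N\cdot m]=\beta E\operatorname{tr}H=\beta(q-\beta g').$$

Thus $g'=\beta\kappa$ and $E\operatorname{tr}H=\kappa$.

For fixed $h$, Jensen's inequality gives
$$e^{|m(h)|^2}\le E\big[e^{m(h)\cdot N'}\mid N'\in h+\mathcal C\big]\le e^{|m(h)|^2/2+F(h)}.$$
So $|m|^2\le2F$, which yields the first inequality in (14).

Next, $q'=2E[m\cdot HN]$ and $g''=E[N\cdot HN]$. The Cauchy–Schwarz inequality and (16) give

$$(q')^2\le4E[m\cdot Hm]\,E[N\cdot HN]\le4qg''.$$

Substitute $q=(1+\beta^2)\kappa$ and $g''=\kappa+\beta\kappa'$. The terms in $\kappa\kappa'$ cancel, and there remains

$$(1+\beta^2)^2(\kappa')^2\le4\kappa^2.\tag{19}$$

Finally, integration by parts gives $q'=2\beta E\operatorname{div}(Hm)$. In view of (18), this means
$$(1+\beta^2)q'=2\beta\big(E\operatorname{tr}(H^2)+2E[m\cdot Hm]-q\big),$$
or equivalently
$$(1+\beta^2)^2\kappa'=2\beta\big(E\operatorname{tr}(H^2)+2E[m\cdot Hm]-2q\big).$$
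By (16), the last bracket lies between $-2q$ and $E\operatorname{tr}H=\kappa$. Hence $|\kappa'|\le4\beta\kappa$. Together with (19) this shows that $|\kappa'|\le w\kappa$, which gives the second inequality in (14). □

REMARK 1. The identity $g'=\beta\kappa$ is of the same type as the relation between information and estimation error of Guo, Shamai and Verdú (2005). The consequence $g(\beta)\le(1+\beta^2)g(0)$ is a case of the reverse hypercontractive inequality of Borell (1982). Strict convexity comes from (19).

5.3. *Proof of Theorem 3.* We need one explicit computation.

LEMMA 5. *Let $m_j=E[B_j-B_{j-1}\mid B_1\ge0,\dots,B_n\ge0]$. Then*
$$\sum_{j=1}^nm_j^2=\frac2\pi\log n+O(1).$$

PROOF. We use two classical facts from Feller (1971), Chapter XII. First,
$$u_n:=P(B_1\ge0,\dots,B_n\ge0)=\binom{2n}n4^{-n}.$$
Second, by cyclic exchangeability, $P(B_1>0,\dots,B_{i-1}>0\mid B_i=0)=1/i$.

Shifting the $j$th increment shifts $B_j,\dots,B_n$. Differentiating the probability $u_n$ with respect to this shift gives

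$$m_j=\sum_{i=j}^n\frac1{\sqrt{2\pi i}}\cdot\frac1i\cdot\frac{u_{n-i}}{u_n}.$$

For $i\le n/2$ we have $u_{n-i}/u_n=1+O(i/n)$. The terms with $i>n/2$ sum to $O(n^{-1/2})$, because $u_l$ is of order $(1+l)^{-1/2}$. Therefore

$$m_j=\sqrt{\frac2{\pi j}}+O\big(j^{-3/2}+n^{-1/2}\big).$$

Squaring and summing completes the proof. □

PROOF OF THEOREM 3. Apply Proposition 2 to the cone of vectors in $\mathbb R^n$ with nonnegative partial sums. The resulting function is $G_n$. By Lemmas 1 and 4(i), $\gamma\in\mathcal G$. By (15) and Lemma 5, its function $\kappa$ satisfies $\kappa(0)=2/\pi$.

Theorem 1 shows that $\gamma$ is not constant and that $\gamma(\beta)/(1+\beta^2)\to1/4$. Since $\gamma(0)=1/2$, all three assertions now follow from Lemma 4. □

The convergence of the functions $\kappa$ in this proof also measures the repulsion exerted by the wall.

COROLLARY 2. *Let $m_{j,n}(W)$ be the mean of $B_j-B_{j-1}$ given $W$ and given that $X_1,\dots,X_n\ge0$. For $\beta>0$,*

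$$\lim_{n\to\infty}\frac1{\log n}\,E\sum_{j=1}^nm_{j,n}(W)^2=(1+\beta^2)\frac{\gamma'(\beta)}\beta.$$

## 6. Examples.

6.1. *Many companies exposed to a common risk.* Let company $i$ have the reserve $1+B^i_t-\beta W_t$, where the $B^i$ are independent Brownian motions and $W$ is a loss shared by all companies. Two reserves have correlation $\varrho=\beta^2/(1+\beta^2)$. As the number of companies grows, the fraction not ruined by time $t$ converges to $p_t$.

Each company survives with probability of order $t^{-1/2}$, whatever the value of $\varrho$. By Theorem 3, however, the surviving fraction is a.s. $t^{-\gamma+o(1)}$ with

$$\frac1{4(1-\varrho)}\le\gamma\le\frac1{2(1-\varrho)}.$$

The upper bound is attained at $\varrho=0$, and the lower bound is asymptotically sharp as $\varrho\to1$.

6.2. *Branching random walk in a time-random environment.* Suppose that the reproduction law of a branching random walk is drawn independently in each generation. Let $\psi_j$ be the log-Laplace transform of the law in generation $j$, and let $\theta>0$ solve $\theta E\psi_1'(\theta)=E\psi_1(\theta)$. Under their supercriticality and integrability assumptions, Mallein and Miłoś (2019) show that the maximal position in generation $n$ is

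$$\frac1\theta\sum_{j=1}^n\psi_j(\theta)-\frac{\ell(\beta)}\theta\log n+o_P(\log n),$$

where

$$\ell(\beta)=2\gamma(\beta)+\frac12,\qquad\beta^2=\frac{\operatorname{Var}(\theta\psi_1'(\theta)-\psi_1(\theta))}{\theta^2E\psi_1''(\theta)}.$$

Without disorder, $\ell$ has the classical value $3/2$. Theorems 1 and 3 give $1+\beta^2/2\le\ell(\beta)\le3/2+\beta^2$ for all $\beta$, and

$$\ell(\beta)=\begin{cases}\dfrac32+\dfrac{2\beta^2}\pi+O(\beta^4),&\beta\to0,\\[2mm]\dfrac{\beta^2}2+\log\beta+\dfrac{\log\pi-\gamma_E-1}2+o(1),&\beta\to\infty.\end{cases}$$

## APPENDIX

The constants in Theorem 1 depend on the structure of the Brownian majorant. The qualitative statement of the conjecture holds for many other walls.

Let $Y=(Y^1,\dots,Y^d)$ be a centered stationary Gaussian process with continuous paths and coordinates of unit variance. Assume that all covariances $E[Y_0^iY_t^j]$ are nonnegative and tend to zero as $|t|\to\infty$, and that
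$$\sigma:=\sum_{n\in\mathbb Z}E[Y_0^1Y_n^1]<\infty.$$
Let $\overline Y$ be an independent copy of $Y$. Inequalities between vectors are read coordinatewise.

PROPOSITION 3. *The limit*

$$\gamma_Y(\beta)=-\lim_{T\to\infty}\frac1T\log P\big(Y\ge\beta\overline Y\text{ on }[0,T]\ \big|\ \overline Y\big)$$

*exists a.s. and in $L^1$, and is deterministic. The function $\gamma_Y$ is continuously differentiable and strictly convex. On $[0,\infty)$, the ratio $\gamma_Y(\beta)/(1+\beta^2)$ is nonincreasing, with limit at least $1/(4\sigma)$.*

PROOF. Let $g_T(\beta)$ be the mean of $-\log P(Y\ge\beta\overline Y\text{ on }[0,T]\mid\overline Y)$. By association, $P(Y_0>0)\ge2^{-d}$. By continuity, $Y$ stays nonnegative on a short interval with positive probability. Then (2) shows that $g_T(0)<\infty$ for all $T$.

If the constraint is imposed at finitely many times only, the corresponding function has the form treated in Proposition 2. It is thus in $\mathcal G$, and it is at most $(1+\beta^2)g_T(0)$. Let the set of times increase to a dense set. Monotone convergence and Lemma 4(i) show that $g_T$ is finite and belongs to $\mathcal G$.

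By (2), the negative logarithm of the conditional probability is subadditive over adjacent time intervals. The process $\overline Y$ is mixing, since its covariances tend to zero. Kingman's subadditive ergodic theorem, with monotonicity in $T$, gives the deterministic limit. Moreover $\gamma_Y=\lim g_T/T\in\mathcal G$.

Finally, let $T$ be an integer, let $\beta\ge0$, and put $v_i=\max\{\overline Y_i^1,0\}$ for $1\le i\le T$. Survival implies $\sum_iv_iY_i^1\ge\beta|v|^2$. Given $\overline Y$, the left side is centered normal with variance at most $\sigma|v|^2$. Hence

$$g_T(\beta)\ge\frac{\beta^2E|v|^2}{2\sigma}=\frac{\beta^2T}{4\sigma}.$$

So $\gamma_Y(\beta)\ge\beta^2/(4\sigma)$. As $\gamma_Y$ is even, Lemma 4 completes the proof. □

Through the Lamperti transformation, Proposition 3 covers survival on $[1,t]$ for fractional Brownian motion, for integrated Brownian motion, and for Brownian motion in an orthant with nonnegatively correlated coordinates.
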